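\documentclass[aps,pre,preprint,a4paper]{revtex4-1}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\den}{\mathrm{den}}

\begin{document}

\title{Hamiltonian mechanics of Keller-Maslov waves, one ray at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A semiclassical scalar wave with caustics is described by a Lagrangian submanifold of the ray phase space that carries a phase and a density. Burby and Qin showed that the evolution of these data is Hamiltonian. We give a simpler proof. Let $J$ be the wave action on a ray and let $\beta$ be the differential of its phase minus the Poincar\'e-Cartan form. The three evolution equations imply that the velocity of the ray annihilates $\dd\beta$, $\beta$, and $\dd J$, respectively. It therefore annihilates $\dd(J\beta)=\dd J\wedge\beta+J\,\dd\beta$. Integrating this one identity over the rays gives Hamilton's equations, the variational principle, the symplectic form, and the Poisson bracket. The argument covers general time-dependent dispersion relations and uses no flow map, restricted action, or Lie bracket on the space of waves.
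\end{abstract}

\maketitle

\section{Introduction}

A short-wavelength solution of a Hermitian scalar wave equation $\mathfrak{D}\psi=0$ keeps the form $\psi=a\exp(iS/\epsilon)$ only until its rays begin to cross. In phase space nothing singular happens at the crossing, and so Keller \cite{Keller} and Maslov \cite{Maslov} let the family of rays represent the wave. The state at a given time is then a Lagrangian submanifold equipped with a phase and a density (see Ref.\,\cite{BW} for an exposition). Following Burby and Qin \cite{BQ}, we call such a state a Keller-Maslov wave, or KMW.

The main result of Ref.\,\cite{BQ} is that KMWs form a time-dependent Hamiltonian system, with an explicit action, symplectic form, and Poisson bracket. It is obtained there by the covariant phase space method. The action is varied with free endpoints and restricted to solutions, a one-form preserved by the flow is extracted from the boundary terms, and this conservation law is differentiated in time. The symplectic form is then computed with Lie brackets of vector fields on the space of waves, and is inverted with the help of a separate duality theorem.

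This article gives a shorter proof of the same results, namely Theorems 1--8 of Ref.\,\cite{BQ} and the Hamilton equations that accompany them. None of those results is assumed. The idea is to let every ray carry its own phase, instead of recording the phase at one base point. The rays then decouple, and the Hamiltonian structure can be read off from the product rule for a one-form on a finite-dimensional manifold. Evaluated on a velocity and a variation, the product rule gives Hamilton's equations and the variational principle. Evaluated on two variations, it gives the symplectic form in a shape that can be inverted by inspection.

Section\,\ref{variables} introduces the variables. Section\,\ref{variational} contains the single-ray identity and the variational principle. Section\,\ref{hamiltonian} derives the symplectic form and the bracket. Section\,\ref{discussion} compares the argument with earlier ones.

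\section{What does a single ray carry?\label{variables}}

Let $\vartheta$ be the canonical one-form on $T^*Q$. Our sign conventions are
\begin{align}
\omega=-\dd\vartheta,\qquad \ii_{X_f}\omega=\dd f,\qquad \{f,g\}=\omega(X_f,X_g)=X_gf.
\end{align}
With $\ell_f=\vartheta(X_f)-f$, Cartan's formula reads
\begin{align}\label{cartan}
L_{X_f}\vartheta=\dd\ell_f.
\end{align}
Let $D(z,t,U)$ be the principal symbol of $\mathfrak{D}$, where $z\in T^*Q$ and $U$ is conjugate to $t$. As in Ref.\,\cite{BQ}, we work near a simple branch $E_t$ of the dispersion relation,
\begin{align}\label{branch}
D(z,t,-E_t(z))=0,\qquad \rho_t(z)\equiv\frac{\partial D}{\partial U}(z,t,-E_t(z))\neq0.
\end{align}

The rays are labeled by a connected manifold $\mathcal{L}$ of dimension $\dim Q$, with base point $x_o$. A \emph{potential} for a KMW is a triple $(\iota,\phi,\mu)$. Here $\phi\in\mathbb{T}=\mathbb{R}/\frac{\epsilon\pi}{2}\mathbb{Z}$, $\mu$ is a positive density on $\mathcal{L}$, and $\iota:\mathcal{L}\to T^*Q$ belongs to a fixed component of the Lagrangian embeddings that obey the corrected Bohr-Sommerfeld condition: $[\iota^*\vartheta]$ plus $\epsilon\pi/2$ times the Maslov class equals $2\pi\epsilon$ times a fixed integral class. The space of potentials is denoted $\mathcal{P}_o$.

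The periods of $\iota^*\vartheta$ lie in $\frac{\epsilon\pi}{2}\mathbb{Z}$. We may therefore trade $\phi$ for the function $S:\mathcal{L}\to\mathbb{T}$ determined by
\begin{align}\label{constraint}
\dd S=\iota^*\vartheta,\qquad S(x_o)=\phi.
\end{align}
The gauge transformations of Ref.\,\cite{BQ} now simply pull back $(\iota,S,\mu)$ by a relabeling $\eta^{-1}$, with $\eta\in\mathrm{Diff}(\mathcal{L})_o$. This is a left action, and it is free because $\iota$ is injective. The KMW phase space is $\mathcal{P}=\mathcal{P}_o/\mathrm{Diff}(\mathcal{L})_o$.

Our starting point is the system of ray, phase, and transport equations,
\begin{align}\label{eom}
\dot\iota=X_{E_t}\circ\iota,\qquad \dot S=\ell_{E_t}\circ\iota,\qquad \frac{d}{dt}\big((\rho_t\circ\iota)\,\mu\big)=0.
\end{align}
In Ref.\,\cite{BQ} the second equation is imposed only at $x_o$. The two versions are equivalent, because the first equation and Eqs.\,(\ref{cartan}) and (\ref{constraint}) make $\dot S-\ell_{E_t}\circ\iota$ constant on $\mathcal{L}$. We write $\mathcal{X}_t$ for the velocity that Eq.\,(\ref{eom}) assigns to a potential.

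Calculus on these spaces has its usual variational meaning. Forms are evaluated on families with finitely many parameters, and families in $\mathcal{P}$ are lifted to $\mathcal{P}_o$. A tangent vector to $\mathcal{P}_o$ is a variation $(\delta\iota,\delta S,\delta\mu)$ that satisfies the linearization of $\dd S=\iota^*\vartheta$. Tangent vectors to $\mathcal{P}$ are such variations modulo infinitesimal relabelings.

We allow $\mathcal{L}$ to be noncompact. In that case derivatives are taken under the integral over $\mathcal{L}$, and one-forms are tested on variations of compact support, so that no condition is placed on the wave at infinity. The identities below also hold for all other variations for which the integrals converge and the boundary term in Eq.\,(\ref{parts}) vanishes. This proviso is tacit in Ref.\,\cite{BQ}, and Section\,\ref{discussion} shows that it is needed.

At a given potential we identify $\mathcal{L}$ with $\Lambda=\iota(\mathcal{L})$ and omit pullbacks by $\iota$. Let $\den(\Lambda)$ be the space of all smooth densities on $\Lambda$, and let $C$ be the space of smooth functions defined near $\Lambda$. When $\Lambda$ is a closed subset, a cutoff allows $C$ to be replaced by $C^\infty(T^*Q)$. If $f|_\Lambda=0$, then $X_f$ is tangent to $\Lambda$ because $\Lambda$ is Lagrangian. The following description of tangent vectors goes back to Weinstein \cite{Weinstein}.

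\begin{thm}\label{tangent}
The tangent vectors to $\mathcal{P}_o$ are exactly the variations
\begin{align}\label{pair}
(\delta\iota,\delta S,\delta\mu)=(X_g,\ell_g,\nu),\qquad (g,\nu)\in C\times\den(\Lambda).
\end{align}
The infinitesimal relabelings correspond to
\begin{align}
W=\{(f,L_{X_f}\mu):f|_\Lambda=0\}.
\end{align}
Hence the tangent space to $\mathcal{P}$ is $(C\times\den(\Lambda))/W$.
\end{thm}
\begin{proof}
Given a variation, put $g_o=\vartheta(\delta\iota)-\delta S$. The linearized constraint says that $\dd g_o=\omega(\delta\iota,\cdot)$ on $T\Lambda$. In a tubular neighborhood, with $n$ normal to $\Lambda$ at $x$, set $g(x,n)=g_o(x)+\omega(\delta\iota(x),n)$. Then $X_g=\delta\iota$ and $\ell_g=\delta S$ along $\Lambda$. Conversely, Eq.\,(\ref{pair}) satisfies the linearized constraint by Eq.\,(\ref{cartan}).

An infinitesimal relabeling is a variation $(Y,\dd S(Y),L_Y\mu)$ with $Y$ tangent to $\Lambda$. It has $g_o=0$, so it comes from $W$. Conversely, if $f|_\Lambda=0$, then $\ell_f=\vartheta(X_f)=\dd S(X_f)$ on $\Lambda$, so $(f,L_{X_f}\mu)$ is the relabeling with $Y=X_f$.
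\end{proof}

Every compactly supported pair $(g,\nu)$ is the velocity of an actual curve. Move $\iota$ with the flow of $X_g$ for a time $s$, advance $S$ at the rate $\ell_g$, and multiply $\mu$ by $\exp(s\nu/\mu)$. By Eq.\,(\ref{cartan}) this preserves $\dd S=\iota^*\vartheta$. Neither $[\iota^*\vartheta]$ nor the Maslov class changes, so the curve stays in $\mathcal{P}_o$.

\section{Variational principle from a single ray\label{variational}}

Fix a positive reference density $\sigma$ on $\mathcal{L}$ and write $\mu=m\sigma$. At time $t$, a potential assigns to each label $x$ a point $(z,S,m,t)$, with $z=\iota(x)$, of the finite-dimensional manifold
\begin{align}
\mathcal{R}=T^*Q\times\mathbb{T}\times\mathbb{R}_{>0}\times\mathbb{R}.
\end{align}
On $\mathcal{R}$ define
\begin{align}
J=\rho_t(z)\,m,\qquad \beta=\dd S-\vartheta+E_t\,\dd t.
\end{align}
Then $\dd\beta=\omega+\dd E_t\wedge\dd t$, and the product rule gives
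\begin{align}\label{leibniz}
\dd(J\beta)=\dd J\wedge\beta+J\,\dd\beta.
\end{align}

The ingredients here are classical. The form $\vartheta-E_t\,\dd t$ is that of Poincar\'e and Cartan, and $J(\dd S-\vartheta)$ is the canonical form on the symplectization of a contact manifold \cite{Arnold}. That the wave action $J\sigma=\rho_t\mu$ is conjugate to the phase is familiar from Whitham's theory \cite{Whitham}.

A form $\gamma$ on $\mathcal{R}$ gives a form on $\mathcal{P}_o\times\mathbb{R}$ by integration over labels,
\begin{align}
\overline{\gamma}(v_1,\dots,v_k)=\int_{\mathcal{L}}\gamma(v_1(x),\dots,v_k(x))\,\sigma(x).
\end{align}
This is the bar map of Refs.\,\cite{Donaldson,Vizman}. On any family, $\overline\gamma$ is obtained by pulling $\gamma$ back at each label and integrating. Both operations commute with $\dd$, so $\dd\overline\gamma=\overline{\dd\gamma}$.

On the variation (\ref{pair}), taken at fixed time, $\beta=\ell_g-\vartheta(X_g)=-g$. Therefore
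\begin{align}\label{theta}
\overline{J\beta}=\Theta_t-\mathcal{E}_t\,\dd t,\qquad
\Theta_t(g,\nu)=-\int_\Lambda g\,\rho_t\,\mu,\qquad
\mathcal{E}_t=-\int_\Lambda E_t\,\rho_t\,\mu.
\end{align}
These are the one-form and the energy of Ref.\,\cite{BQ}. Let $u$ and $w$ be tangent to $\mathcal{P}_o$, and let $\xi=\partial_t+u(x)$ be the velocity in $\mathcal{R}$ that $u$ gives to the ray $x$. The exterior derivative of Eq.\,(\ref{theta}), evaluated on $(\partial_t+u,w)$, is
\begin{align}\label{master}
\big(\ii_u\dd\Theta_t+\dd\mathcal{E}_t+\dot\Theta_t\big)(w)=\int_{\mathcal{L}}\dd(J\beta)(\xi,w)\,\sigma.
\end{align}
On the left, $\dd$ acts at fixed $t$ and the dot denotes the explicit time derivative.

The KMW action of a path $Z_t=(\iota_t,S_t,\mu_t)$ is
\begin{align}\label{action}
\mathcal{S}=\int_{t_1}^{t_2}\!\!\int_{\mathcal{L}}D(\iota_t,t,K_t)\,\mu_t\,dt,\qquad K_t=\dot S_t-\vartheta(\dot\iota_t).
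\end{align}
By Eq.\,(\ref{constraint}), $\dot S_t(x)=\dot\phi_t+\int_{x_o}^x\frac{d}{dt}\iota_t^*\vartheta$, so this is the action of Ref.\,\cite{BQ}.

\begin{thm}\label{core}
The velocity $\mathcal{X}_t$ satisfies
\begin{align}\label{prehamilton}
\ii_{\mathcal{X}_t}\dd\Theta_t=-\dd\mathcal{E}_t-\dot\Theta_t.
\end{align}
Every solution of Eq.\,(\ref{eom}) is a critical point of $\mathcal{S}$ among paths with fixed endpoints.
\end{thm}
\begin{proof}
For $u=\mathcal{X}_t$, the three equations in (\ref{eom}) give, in order,
\begin{align*}
\ii_\xi\dd\beta&=\dd E_t+\dd E_t(X_{E_t})\,\dd t-\dd E_t=0,\\
\beta(\xi)&=\ell_{E_t}-\vartheta(X_{E_t})+E_t=0,\\
\dd J(\xi)&=0.
\end{align*}
By Eq.\,(\ref{leibniz}), $\ii_\xi\dd(J\beta)=0$. Equation (\ref{master}) now gives Eq.\,(\ref{prehamilton}).

Next consider any path on which $\beta(\xi)=K_t+E_t$ vanishes, where $u=\dot Z_t$. Differentiating Eq.\,(\ref{branch}) gives $\partial_zD=\rho_t\,\dd E_t$ on the branch. Along this path, therefore,
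\begin{align*}
\delta(Dm)=J\,\delta(K_t+E_t)=\delta\big(J\beta(\xi)\big).
\end{align*}
For a variation $w_t$ we have $\delta(J\beta(\xi))=\frac{d}{dt}(J\beta(w_t))-\dd(J\beta)(\xi,w_t)$. If the endpoints are fixed, Eqs.\,(\ref{master}) and (\ref{prehamilton}) yield
\begin{align}\label{variation}
\delta\mathcal{S}=\int_{t_1}^{t_2}\dd\Theta_t(\mathcal{X}_t-\dot Z_t,w_t)\,dt.
\end{align}
This vanishes when $\dot Z_t=\mathcal{X}_t$.
\end{proof}

\section{KMW dynamics in Hamiltonian form\label{hamiltonian}}

It remains to make $\dd\Theta_t$ explicit and to pass to $\mathcal{P}$. We abbreviate $\rho_t$ to $\rho$. A variation $v=(g,\nu)$ changes the wave action density $I=\rho\mu$ by
\begin{align}\label{deltaI}
\delta_vI=\{\rho,g\}\,\mu+\rho\,\nu.
\end{align}
As in Ref.\,\cite{BQ}, covectors are represented by pairs $(\kappa,k)\in\den(\Lambda)\times C$ through
\begin{align}\label{pairing}
\langle(\kappa,k),(g,\nu)\rangle=\int_\Lambda g\,\kappa+\{k,g\}\,\mu+k\,\nu,
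\end{align}
and we set $V=\{(L_{X_f}\mu,-f):f|_\Lambda=0\}$. The map
\begin{align}\label{flat}
\flat(v)=(\delta_vI,-\rho g)
\end{align}
is a bijection from $C\times\den(\Lambda)$ to $\den(\Lambda)\times C$, with inverse
\begin{align}\label{sharp}
\flat^{-1}(\kappa,k)=\left(-\frac{k}{\rho},\ \frac1\rho\Big(\kappa+\Big\{\rho,\frac{k}{\rho}\Big\}\mu\Big)\right).
\end{align}
Both maps preserve supports.

\begin{thm}\label{form}
For $v_i=(g_i,\nu_i)$,
\begin{align}\label{twoform}
\dd\Theta_t(v_1,v_2)=\int_\Lambda\{g_1,g_2\}\,I+g_1\,\delta_{v_2}I-g_2\,\delta_{v_1}I=-\langle\flat(v_1),v_2\rangle.
\end{align}
The kernel of $\dd\Theta_t$ is $W$, and $\flat(W)=V$. Equation (\ref{pairing}) induces a weakly nondegenerate pairing of $(\den(\Lambda)\times C)/V$ with the tangent space to $\mathcal{P}$, which identifies the former as the (smooth) cotangent space.
\end{thm}
\begin{proof}
Evaluate Eq.\,(\ref{leibniz}) on $v_1,v_2$, using $\beta(v_i)=-g_i$, $\dd\beta(v_1,v_2)=\{g_1,g_2\}$, and $\dd J(v_i)\,\sigma=\delta_{v_i}I$. This is the first equality in Eq.\,(\ref{twoform}). The second follows from $\{\rho g_1,g_2\}=\rho\{g_1,g_2\}+g_1\{\rho,g_2\}$.

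Suppose that $(\kappa,k)$ pairs to zero with every variation. Taking $g=0$ shows that $k=-f$ with $f|_\Lambda=0$. For any such $k$, integration by parts along the tangent field $X_f$ gives
\begin{align}\label{parts}
\langle(\kappa,-f),(g,\nu)\rangle=\int_\Lambda g\,\kappa+(X_fg)\,\mu=\int_\Lambda g\,(\kappa-L_{X_f}\mu).
\end{align}
Thus the left kernel of the pairing is exactly $V$. When $f|_\Lambda=0$ we have $X_{\rho f}=\rho X_f$ on $\Lambda$, so
\begin{align*}
\flat(f,L_{X_f}\mu)=(L_{X_f}(\rho\mu),-\rho f)=(L_{X_{\rho f}}\mu,-\rho f).
\end{align*}
Hence $\flat(W)=V$, and by Eq.\,(\ref{twoform}) the kernel of $\dd\Theta_t$ is $W$. Because $\dd\Theta_t$ is antisymmetric and $\flat$ is onto, the right kernel of the pairing is $W$ as well.
\end{proof}

Substituting Eq.\,(\ref{deltaI}) into Eq.\,(\ref{twoform}) gives the expression in Theorem 6 of Ref.\,\cite{BQ}. Theorem 3 there writes variations as $(X_{h_i},\delta\phi_i,\nu_i)$, which corresponds to $g_i=h_i-c_i$ with the constant $c_i=\delta\phi_i-\ell_{h_i}(\iota(x_o))$. Its formula is therefore Eq.\,(\ref{twoform}) with $h_i$ in place of $g_i$, plus $c_2\int_\Lambda\delta_{v_1}I-c_1\int_\Lambda\delta_{v_2}I$.

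We can now assemble the main theorem. As in Ref.\,\cite{BQ}, a functional $F$ on $\mathcal{P}$ is understood to have a differential of the form $\dd F=(F_g,F_\mu)+V$, where $F_g=\delta F/\delta g$ and $F_\mu=\delta F/\delta\mu$.

\begin{thm}[Burby and Qin]\label{main}
The objects $\Theta_t$, $\mathcal{E}_t$, and $\mathcal{X}_t$ descend to a one-form $\theta_t$, a functional $e_t$, and a vector field $x_t$ on $\mathcal{P}$. The two-form $-\dd\theta_t$ is weakly symplectic, with $\dd\theta_t$ given by Eq.\,(\ref{twoform}), and
\begin{align}\label{hamilton}
\ii_{x_t}\dd\theta_t=-\dd e_t-\dot\theta_t.
\end{align}
The Poisson bracket of $-\dd\theta_t$ is
\begin{align}\label{bracket}
\{\{F,G\}\}_t=\int_\Lambda\frac{F_\mu G_g-G_\mu F_g}{\rho}-\int_\Lambda\rho\left\{\frac{F_\mu}{\rho},\frac{G_\mu}{\rho}\right\}\mu.
\end{align}
For any time-dependent functional $H$, the equation $\ii_v\dd\theta_t=-\dd H-\dot\theta_t$ has the unique solution $v=(g,\nu)+W$, where
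\begin{align}\label{field}
g=-\frac{H_\mu}{\rho},\qquad \nu=\frac1\rho\left(H_g-\dot\rho\,\mu+\left\{\rho,\frac{H_\mu}{\rho}\right\}\mu\right).
\end{align}
For $H=e_t$ this is $g=E_t$ and $\nu=-(\dot\rho+\{\rho,E_t\})\,\mu/\rho$.
\end{thm}
\begin{proof}
Equations (\ref{eom}) and (\ref{theta}) are unchanged by a fixed relabeling, and $\Theta_t$ vanishes on $W$. So the three objects descend. The form $\dd\theta_t$ is computed on lifted families and is therefore induced by $\dd\Theta_t$. It is exact, and it is nondegenerate by Theorem\,\ref{form}. Equation (\ref{hamilton}) is Eq.\,(\ref{prehamilton}).

By Theorem\,\ref{form}, $\flat$ induces an isomorphism from tangent to cotangent vectors that sends $v$ to $-\ii_v\dd\theta_t$. The Hamiltonian vector $v_F$ of $F$ at frozen time solves $\flat(v_F)=\dd F$, so it has $g=-F_\mu/\rho$ and $\delta_{v_F}I=F_g$. Inserting these values into Eq.\,(\ref{twoform}) turns $\{\{F,G\}\}_t=-\dd\theta_t(v_F,v_G)$ into Eq.\,(\ref{bracket}).

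Finally, Eq.\,(\ref{theta}) gives $\dot\theta_t=(-\dot\rho\,\mu,0)+V$ and $\dd e_t=(0,-\rho E_t)+V$. Applying Eq.\,(\ref{sharp}) to $\dd H+\dot\theta_t$ gives Eq.\,(\ref{field}) and its special case.
\end{proof}

The converse of the variational principle, which is remarked on in Ref.\,\cite{BQ}, also follows.

\begin{thm}\label{converse}
Let $Z_t$ be a path along which $\partial D/\partial U\neq0$ and for which $(x,t)\mapsto(\iota_t(x),t)$ is an embedding (this is automatic for compact $\mathcal{L}$). Then $Z_t$ is critical for $\mathcal{S}$ if and only if its image in $\mathcal{P}$ is an integral curve of $x_t$ for some branch $E_t$.
\end{thm}
\begin{proof}
If $\mathcal{X}_t-\dot Z_t\in W$, then $\beta(\xi)=0$ because $\beta$ annihilates $W$. Equation (\ref{variation}) applies and gives $\delta\mathcal{S}=0$.

If the path is critical, varying $\mu$ alone gives $D=0$. The implicit function theorem supplies a branch with $K_t=-E_t$, so Eq.\,(\ref{variation}) again applies. Let $\chi$ be a bump function near a given time and let $(g,\nu)$ have small support. The curves constructed after Theorem\,\ref{tangent}, run to the parameter value $s\chi(t)$, realize the variation $w_t=\chi(t)(g,\nu)$. Hence $\mathcal{X}_t-\dot Z_t$ lies in the kernel of $\dd\Theta_t$, which is $W$.
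\end{proof}

\section{Discussion\label{discussion}}

Theorem\,\ref{main} rests on the product rule (\ref{leibniz}), the description of variations in Theorem\,\ref{tangent}, and one integration by parts. Compared with Ref.\,\cite{BQ}, the time-advance map, the restricted action, the base-point terms, and the Lie brackets on $\mathcal{P}_o$ have all dropped out. The duality of tangent and cotangent spaces and the nondegeneracy of the symplectic form have become the same calculation. The conservation of $\Theta_t$, which is the key intermediate step there, is here a by-product: $\ii_\xi(J\beta)=0$ and $\ii_\xi\dd(J\beta)=0$ imply that $J\beta(w_t)$ is constant on each ray whenever $w_t$ is a variation through solutions.

The geometry of $\mathcal{P}$ has a longer history. Weinstein \cite{Weinstein} introduced the symplectic structure on weighted Lagrangian submanifolds and its relation to the cotangent bundle of the space of Planckian manifolds. Lee \cite{Lee} gave the former a rigorous infinite-dimensional setting, and Ref.\,\cite{KMV} contains a recent survey. For compact Bohr-Sommerfeld cycles of fixed volume, Tyurin \cite{Tyurin} showed that the motion induced by a function on phase space is generated by the integral of that function.

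The work closest to ours is that of Haller and Vizman \cite{HV}. For a closed label manifold, they integrate the canonical form of a symplectization over labels, just as in Eq.\,(\ref{theta}) at fixed time. They then obtain weighted isotropic submanifolds of a contact manifold as a reduced space on which the contact group acts in a Hamiltonian fashion. To reach Theorem\,\ref{main} by that route, one would lift the ray flow to the contact group, reduce, and undo the time-dependent substitution $\mu\mapsto\rho_t\mu$. The action (\ref{action}) and the bracket (\ref{bracket}) would still have to be treated. Our contribution is the observation that, once $t$ is a coordinate on the space of a single ray, the KMW equations annihilate the three factors in Eq.\,(\ref{leibniz}) separately. The group action and the substitution are then unnecessary, the reduction is the single calculation (\ref{parts}), and the variational principle comes from the same identity.

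The proviso made in Section\,\ref{variables} for noncompact $\mathcal{L}$ cannot be replaced by finiteness of $\int\mu$. Let $\Lambda$ be the zero section of $T^*\mathbb{R}$, and take $\mu=|dq|/(1+q^2)$ and $f=p\,(1+q^2)\arctan q$. Then $L_{X_f}\mu=\mu$, so $(f,\mu)\in W$, and yet $\langle(0,1),(f,\mu)\rangle=\pi$. Without a condition on boundary terms, the pairing would not be defined on the quotient.

Finally, the proof bears on the numerical question raised in Ref.\,\cite{BQ}. Equation (\ref{prehamilton}) is the integral of an identity that holds on each ray, so it remains exact when $\sigma$ is replaced by a finite quadrature rule. The part of a structure-preserving discretization that this does not address is the constraint $\dd S=\iota^*\vartheta$, which is the only link between different rays.

\end{document}
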